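\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=2cm,centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lin}{span}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\title[Concentration functions of finite rank]{L\'evy processes: concentration functions of finite rank and heat kernel bounds}
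\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the maximum of the transition density of an arbitrary L\'evy process in $\Rd$ by concentration functions in which balls are replaced with ellipsoids cut by $k$ periodic constraints. For every $k$ we show that the natural on-diagonal bound is equivalent to a scaling condition alone. This extends a theorem of Grzywny and Szczypkowski to all L\'evy processes for which the maximum is a doubling function of time. We also characterise the on-diagonal upper bound with any prescribed doubling rate, and we find the smallest $k$ for which the characterisation is true.
\end{abstract}

\maketitle

\section{Introduction}

Most estimates of a heat kernel start from a bound for its maximum. In this paper we ask how such a bound for a L\'evy process can be read from its Gaussian part and its jump measure. We set up the notation first, and then explain the problem and the results by means of two examples.

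Let $Y=(Y_t)_{t\geq0}$ be a L\'evy process in $\Rd$ with generating triplet $(A,N,b)$, see \cite{Sato}. Thus $\mathbb{E}e^{i\ip{\xi}{Y_t}}=e^{-t\Psi(\xi)}$, where
$$
\Psi(\xi)=\ip{\xi}{A\xi}-i\ip{\xi}{b}-\int_{\Rd}\left(e^{i\ip{\xi}{z}}-1-i\ip{\xi}{z}{\bf 1}_{|z|<1}\right)N(dz)\,.
$$
We denote by $M(t)$ the essential supremum of the density of $Y_t$, and we put $M(t)=\infty$ if there is no density. The concentration function
$$
h(r)=r^{-2}\|A\|+\int_{\Rd}\left(1\wedge\frac{|z|^2}{r^2}\right)N(dz)\,,\qquad r>0\,,
$$
goes back to Pruitt \cite{Pruitt}. Grzywny and Szczypkowski \cite[Theorem~3.1 and Lemma~3.9]{GS} proved that
\begin{equation}\label{eq:GS}
M(t)\leq c\,[h^{-1}(1/t)]^{-d}
\end{equation}
holds for small $t$ exactly when $h$ has a weak scaling property and is uniformly comparable with the concentration functions of the one-dimensional projections of $Y$. Their theorem unifies hypotheses used, among others, in \cite{BGR}, \cite{KS} and \cite{KK}.

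Two phenomena are invisible to $h$. The first one is anisotropy. If the coordinates of $Y$ are independent and stable with indices $\alpha_1,\ldots,\alpha_d$, then $M(t)=ct^{-\sum1/\alpha_i}$, and \eqref{eq:GS} fails unless the indices coincide. This example is given in \cite{GS}, where finding a substitute for $h$ that would cover it is left open. The second phenomenon is arithmetic. If $d=1$, $N=\delta_1$ and $A=\varepsilon^2<1$, then for $1\leq t\leq\varepsilon^{-2}$ we have $h^{-1}(1/t)\approx\sqrt t$, but $M(t)\approx1/(\varepsilon t)$, because $Y_t$ stays close to a lattice. A L\'evy measure may behave in this way on infinitely many scales.

We show that for bounds of polynomial type these are the only obstacles. Let $k\geq0$ be an integer. A \emph{gauge of rank $k$} is a function
\begin{equation}\label{def:q}
q(z)=|Lz|^2+\sum_{j=1}^k a_j^2\,\big|1-e^{i\ip{\xi_j}{z}}\big|^2\,,\qquad z\in\Rd\,,
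\end{equation}
where $L$ is an invertible $d\times d$ matrix, $a_j\geq0$ and $\xi_j\in\Rd$. Roughly, $\{q\leq1\}$ is an ellipsoid intersected with $k$ periodic families of slabs, that is, a Bohr set. We define
$$
h[q]=\tr(LAL^T)+\sum_{j=1}^k a_j^2\ip{\xi_j}{A\xi_j}+\int_{\Rd}\big(1\wedge q(z)\big)N(dz)
$$
and, writing $|\cdot|$ for the Lebesgue measure,
$$
v_k(t)=\inf\big\{\,|\{q\leq1\}|\colon\ q\mbox{ is a gauge of rank }k\mbox{ and }h[q]\leq1/t\,\big\}\,,\qquad t>0\,.
$$
The function $v_k(t)$ takes over the role of $[h^{-1}(1/t)]^d$. For $d=1$ and unbounded $h$ we simply have $v_0(t)=2h^{-1}(1/t)$. Our first main result, Theorem~\ref{thm:equiv} with Corollary~\ref{cor:doubling}, reads as follows.

\medskip
{\it Fix $k\geq0$. A L\'evy process in $\Rd$ satisfies $M(t)\leq c/v_k(t)<\infty$ for small $t$ if and only if $0<v_k(t)\leq c'v_k(t/2)$ for small $t$, and then $M\approx1/v_k$. This happens for some $k$ if and only if $M(t/2)\leq c''M(t)<\infty$ for small $t$.}
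\medskip

No comparability of projections is needed. The processes satisfying \eqref{eq:GS} form the part of the case $k=0$ in which the best ellipsoids are essentially balls (Remark~\ref{rem:GS}), and the class grows strictly with every increase of $k$ (Example~\ref{ex:strict}).

The second main result, Theorem~\ref{thm:general}, has no assumptions. For every L\'evy process, every $k\geq0$ and every $t>0$,
\begin{equation}\label{eq:main}
\frac{c^{-1}}{v_k(t)}\leq M(t)\leq c\,\sup_{0<s\leq t}\left(\frac st\right)^{(d+k+1)/2}\frac1{v_k(s)}\,,\qquad c=c(d,k)\,.
\end{equation}
It characterises upper bounds with a prescribed rate, however irregular $M$ itself may be. For instance, if $k\geq2\beta-d-1$, then
\begin{equation}\label{eq:power}
M(t)\leq Ct^{-\beta}\quad\mbox{for }t<1\qquad\iff\qquad v_k(t)\geq c\,t^{\beta}\quad\mbox{for }t<1\,.
\end{equation}
In particular, on the line and for $\alpha\in[1,2]$, the inequality $h(r)\geq cr^{-\alpha}$ near zero is necessary and sufficient for $M(t)\leq Ct^{-1/\alpha}$, $t<1$. The exponent in \eqref{eq:main} and the range of $k$ in \eqref{eq:power} are optimal in every dimension. Indeed, if the bound $v_k(t)\geq ct^{(d+k+1)/2}$ is weakened by any factor tending to zero, the process may have no density at any time (Example~\ref{ex:singular}).

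Let us relate this to earlier work. By Fourier inversion, $M$ is governed by the volumes of the sublevel sets of ${\rm Re}[\Psi]$. Jacob, Knopova, Landwehr and Schilling \cite{JKLS} developed this point of view for symmetric processes under volume doubling. Bounds for $M$ can also be expressed by Nash inequalities \cite{Coulhon}. Neither description says which L\'evy measures make $M$ large, whereas \eqref{eq:main} reduces the question to an explicit finite-dimensional family of sets. For $k=0$ our scaling condition is equivalent to the directional form of Feller's condition (Proposition~\ref{prop:zero}). Conditions of that kind describe stochastic compactness under matrix normalisation, see Griffin \cite{Griffin}, who also derived estimates for the distribution of the random walk, and Maller and Mason \cite{MM}.

The principle that large concentration forces arithmetic structure is due to Arak, see \cite{AZ} and \cite{GEZ}. It also underlies the inverse Littlewood--Offord theorem of Nguyen and Vu \cite{NV} and Tao's theorem on discrete measures of polynomial growth \cite{Tao}. We borrow several ideas from that area. Sumsets of sublevel sets were used by Hal\'asz \cite{Halasz} and in \cite{NV}. The proof of Proposition~\ref{prop:volume} follows the scheme of Szemer\'edi and Vu \cite{SV}, in which a Freiman-type theorem is applied at a scale of small doubling and the rank is then reduced. Our counterexamples are built in the manner of Orey \cite{Orey}. To our knowledge, Proposition~\ref{prop:doubling}, by which scaling at one rank excludes any additional structure of higher rank, has no counterpart in those works.

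The paper is arranged as follows. Section~\ref{sec:prelim} translates $v_k$ to the frequency side. Section~\ref{sec:prog} contains the two geometric propositions just mentioned. In Section~\ref{sec:general} we prove \eqref{eq:main} and the equivalences, for small and for large time. Section~\ref{sec:ex} gives applications and shows that the results are sharp.

As for notation, $B$ is the closed unit ball of $\Rd$, $e_1,\ldots,e_d$ is the standard basis, and $\#F$ is the cardinality of $F$. A positive constant depending only on the listed parameters is written $c(d,\ldots)$ and may change from line to line. The relation $f\approx g$ means that $f/g$ lies between two positive constants. We use the conventions $1/0=\infty$ and $1/\infty=0$.

\section{Preliminaries - functions $v_k$ and $U_k$}\label{sec:prelim}

Throughout the paper $Y$ is an arbitrary L\'evy process in $\Rd$. We put
$$
\rho=\sqrt{{\rm Re}[\Psi]}\,,\qquad S(R)=\{\xi\in\Rd\colon\rho(\xi)\leq R\}\,,\qquad I(t)=(2\pi)^{-d}\int_{\Rd}e^{-t\,{\rm Re}[\Psi(\xi)]}\,d\xi\,.
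$$
The function $\rho$ is continuous, even and subadditive \cite[Proposition~7.15]{BF}, and $\rho(0)=0$. A probability density $p$ satisfies $\|p\|_2^2\leq\|p\|_\infty$. Hence Plancherel's theorem, Fourier inversion and Fubini's theorem give, with values in $(0,\infty]$,
\begin{equation}\label{eq:MI}
I(2t)\leq M(t)\leq I(t)=(2\pi)^{-d}\int_0^\infty e^{-u}\,\big|S\big(\sqrt{u/t}\,\big)\big|\,du\,.
\end{equation}

The data $(L,a_j,\xi_j)$ of \eqref{def:q} also determine a \emph{box of rank $k$},
$$
P=\Big\{L^T\eta+\sum_{j=1}^kn_j\xi_j\colon\ \eta\in B,\ n_j\in\Z,\ |n_j|\leq a_j\Big\}\,.
$$
For $R>0$ let
$$
U_k(R)=\sup\{|P|\colon P\subset S(R)\mbox{ is a box of rank }k\}\,,\qquad V_k(R)=1/v_k(R^{-2})\,.
$$
Both functions take values in $(0,\infty]$ and are non-decreasing in $R$ and in $k$. For such functions we write $f\simeq g$ if there is $c=c(d,k)\geq1$ such that $f(R)\leq cg(cR)$ and $g(R)\leq cf(cR)$ for all $R>0$.

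\begin{lemma}\label{lem:dual}
We have $V_k\simeq U_k$.
\end{lemma}

\begin{proof}
Let $q$ be the gauge with data $(L,a_j,\xi_j)$ and let $P_\lambda$ be the box with data $(\lambda L,\lambda a_j,\xi_j)$. By the triangle and Cauchy--Schwarz inequalities,
\begin{equation}\label{eq:char}
\big|1-e^{i\ip{\xi}{z}}\big|^2\leq(k+1)\lambda^2q(z)\,,\qquad\xi\in P_\lambda\,,\ z\in\Rd\,.
\end{equation}
In the same way $\ip{\xi}{A\xi}$ is at most $(k+1)\lambda^2$ times the Gaussian part of $h[q]$. Thus
\begin{equation}\label{eq:rho-box}
\rho(\xi)^2\leq2(k+1)\lambda^2h[q]\,,\qquad\xi\in P_\lambda\,,\ \lambda\geq1\,.
\end{equation}

{\it Step 1.} We bound $V_k$ by $U_k$. The translation invariant metric $\sqrt{q(z-z')}$ is induced by the map $z\mapsto(Lz,a_1e^{i\ip{\xi_1}{z}},\ldots,a_ke^{i\ip{\xi_k}{z}})$ into $\R^{d+2k}$. By taking a maximal $1$-separated subset we can therefore cover $\{q\leq r^2\}$ by $(1+2r)^{d+2k}$ translates of $\{q\leq1\}$. This gives $\int e^{-q(z)}dz\leq c(d,k)|\{q\leq1\}|$.

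Next, $e^{-q}$ is the characteristic function of $X=L^T\eta+\sum n_j\xi_j$, where $\eta$ is centred Gaussian with covariance $2\,{\rm Id}$, each $n_j$ is a difference of two Poisson variables with mean $a_j^2$, and all the variables are independent. The density of $X$ is at most $(2\pi)^{-d}\int e^{-q(z)}dz$. For $\lambda=2\sqrt{d+k}$ Chebyshev's inequality yields
$$
1/2\leq\mathbb{P}(X\in P_\lambda)\leq c\,|P_\lambda|\,|\{q\leq1\}|\,.
$$
If $h[q]\leq R^2$, then $P_\lambda\subset S(cR)$ by \eqref{eq:rho-box}. Hence $V_k(R)\leq cU_k(cR)$.

{\it Step 2.} Conversely, let $P=P_1\subset S(R)$. We may assume that the $a_j$ are integers. For $s\in\R$ and an integer $a\geq1$ we have, with an absolute constant,
$$
1\wedge s^2\leq c\int_0^1(1-\cos us)\,du\,,\qquad 1\wedge\big(a^2|1-e^{is}|^2\big)\leq\frac ca\sum_{n=1}^a(1-\cos ns)\,.
$$
In the second inequality we may take $|s|\leq\pi$. For $a|s|\leq\pi$ it follows from $1-\cos ns\geq2n^2s^2/\pi^2$, and for $a|s|>\pi$ from $|\sum_{|n|\leq a}\cos ns|\leq\pi/|s|<a$. We apply the first inequality with $s=\ip{L^Te_i}{z}$ and the second with $s=\ip{\xi_j}{z}$, $a=a_j\geq1$, and we integrate with respect to $N$. Since $uL^Te_i$ and $n\xi_j$ belong to $S(R)$, we get $\int(1\wedge q)\,dN\leq cR^2$. The Gaussian part of $h[q]$ is at most $\sum_i\rho(L^Te_i)^2+\sum_j\rho(a_j\xi_j)^2\leq(d+k)R^2$.

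So the gauge $q'=(k+1)q$ satisfies $h[q']\leq cR^2$. If $q'(z)\leq1$, then $\cos\ip{\xi}{z}\geq1/2$ for all $\xi\in P$ by \eqref{eq:char}. Plancherel's theorem for the indicator of $P$ gives $(|P|/2)^2|\{q'\leq1\}|\leq(2\pi)^d|P|$. Hence $|P|\leq cV_k(cR)$.
\end{proof}

Since $I(2t)\geq(2\pi)^{-d}e^{-2tR^2}U_k(R)$ for all $R>0$, we obtain a lower bound for $M$.

\begin{corollary}\label{cor:lower}
For all $\varepsilon,t>0$ we have $1/v_k(\varepsilon t)\leq c(d,k,\varepsilon)\,M(t)$.
\end{corollary}

\section{Progressions}\label{sec:prog}

In this section we bound $|S(R)|$ by the volumes of boxes of a given rank. To do so we need a version of a box that is stable under taking subgroups and quotients.

A \emph{progression of rank $r$} is a pair $\cP=(G,\tau)$ of the following kind. The group $G=E\oplus\Lambda$ lies in a Euclidean space, $E$ is a $d$-dimensional linear subspace, and $\Lambda$ is a discrete subgroup of rank $r$ orthogonal to $E$. The map $\tau\colon\lin G\to\Rd$ is linear and its restriction to $E$ is bijective. The \emph{volume} and the \emph{cost} of $\cP$ are, respectively,
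$$
|\cP|=\big|\{\tau g\colon g\in G,\ |g|\leq1\}\big|\qquad\mbox{and}\qquad\sup_{g\in G}\frac{\rho(\tau g)}{1\vee|g|}\,.
$$
We let $W_k(R)$ be the supremum of $|\cP|$ over progressions of rank at most $k$ and cost at most $R$.

The group $G\cap\ker\tau$ has exactly one element above each point of $\Lambda$. Thus for $r\geq1$ it has a shortest non-zero element, whose length we denote by $\sigma(\cP)$. For $r=0$ we put $\sigma(\cP)=\infty$. We call $\cP$ \emph{proper} if $\sigma(\cP)\geq2$. In that case $\tau$ is injective on $\{g\in G\colon|g|<1\}$.

We will use three operations. The \emph{dilation} $\lambda\cP$ is obtained by dividing the Euclidean norm by $\lambda$. We have $\sigma(\lambda\cP)=\sigma(\cP)/\lambda$, and for $\lambda\geq1$ the volume does not decrease and the cost grows at most $\lambda$ times. A \emph{subprogression} is given by a subgroup $G'$ with $E\subset G'\subset G$. Its rank is $\dim\lin G'-d$, its cost is at most that of $\cP$, and it is proper if $\cP$ is. A \emph{morphism} from $(G,\tau)$ to $(G',\tau')$ is a linear map $\Phi$ on $\lin G$ of norm at most $1$ such that $\Phi G\subset G'$ and $\tau'\Phi=\tau$. It is injective on $E$, and $E'$ is the largest linear space in $G'$, so $\Phi E=E'$. Hence $\Phi G$ is a subprogression of $(G',\tau')$, and its volume is at least that of $(G,\tau)$.

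A lattice $\Lambda$ of rank $r$ has a basis $u_1,\ldots,u_r$ with $\prod|u_j|\leq\kappa\det\Lambda$, where $\kappa=2^{r(r-1)/4}$, see \cite[Section~1]{LLL}. We call such a basis \emph{reduced}. The distance from $u_j$ to the span of the other vectors is then at least $|u_j|/\kappa$, so
\begin{equation}\label{eq:reduced}
|n_ju_j|\leq\kappa\,|n_1u_1+\ldots+n_ru_r|\,,\qquad j=1,\ldots,r\,.
\end{equation}
Let $G_\lambda=\{e+\sum n_ju_j\colon e\in E,\ n_j\in\Z,\ |e|\leq\lambda,\ |n_ju_j|\leq\lambda\}$. The open unit ball of $G$ contains $G_{1/(r+2)}$, and by \eqref{eq:reduced} the closed unit ball is contained in $G_\kappa$. Therefore, for proper $\cP$,
\begin{equation}\label{eq:vol}
|\cP|\approx\big|\det(\tau|_E)\big|\prod_{j=1}^r\big(1\vee|u_j|^{-1}\big)\,,
\end{equation}
with constants depending only on $d$ and $r$. The lower bound holds for any basis. Applying it to the subprogression obtained by deleting $u_j$, we see that a proper $\cP$ of rank $r\geq1$ and cost at most $R$ satisfies
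\begin{equation}\label{eq:delete}
|\cP|\leq c(d,r)\big(1\vee|u_j|^{-1}\big)W_{r-1}(R)\,,\qquad j=1,\ldots,r\,.
\end{equation}

\begin{lemma}\label{lem:UW}
We have $W_k\simeq U_k$. In particular, $W_k>0$ and $W_k\simeq V_k$.
\end{lemma}

\begin{proof}
If $\cP$ has rank $r\leq k$ and cost at most $R$, then $\tau G_\kappa$ is a box contained in $S((r+1)\kappa R)$, of measure at least $|\cP|$. Conversely, let $P\subset S(R)$ be a box of rank $k$. We take the $a_j$ to be integers and discard those equal to zero. Put $G=\Rd\times\prod_ja_j^{-1}\Z$ and $\tau(\eta,y)=L^T\eta+\sum a_jy_j\xi_j$. By subadditivity, $\rho(\tau(\eta,y))\leq(\lceil|\eta|\rceil+\sum\lceil|y_j|\rceil)R$, so the cost is at most $2(k+1)R$. The dilation of this progression by $\sqrt{k+1}$ has volume at least $|P|$.
\end{proof}

The next lemma uses a standard way of making a progression proper, cf. \cite{Bilu} and \cite{TV}.

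\begin{lemma}\label{lem:reduce}
{\rm (a)} If $\cP$ has rank $r$, cost at most $R$ and $\sigma(\cP)\leq2$, then there is a morphism from $\cP$ to a progression of rank $r-1$ and cost at most $2R$. In particular, $|\cP|\leq W_{r-1}(2R)$.

{\rm (b)} If $\cP_1,\cP_2$ have ranks $r_1,r_2$ and costs at most $R$, then they have morphisms to a common proper progression of cost at most $2^{r_1+r_2+1}R$.
\end{lemma}

\begin{proof}
(a) Take $w\in G\cap\ker\tau$ with $0<|w|\leq2$. Then $w=e+u$, where $e\in E$ and $u\in\Lambda\setminus\{0\}$. Let $\Phi$ be the orthogonal projection along $w$. The space $\Phi E$ has dimension $d$, and $\Phi E\oplus\R w=E\oplus\R u$. So $\Phi G$ is the orthogonal sum of $\Phi E$ and the projection of $\Lambda$ along $u$, which is a discrete group of rank $r-1$. Since $\tau\Phi=\tau$, the pair $(\Phi G,\tau)$ is a progression and $\Phi$ is a morphism. By adding integer multiples of $w$ we can write each $g'\in\Phi G$ as $\Phi g$ with $g\in G$ and $|g|\leq|g'|+1$. Thus the cost at most doubles.

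(b) On the orthogonal sum of the two spaces put $\tau(g_1,g_2)=\tau_1g_1+\tau_2g_2$. Let $Z=(E_1\times E_2)\cap\ker\tau$ and let $E$ be the orthogonal complement of $Z$ in $E_1\times E_2$. Then $E\oplus(\Lambda_1\times\Lambda_2)\subset G_1\times G_2$ is a progression of rank $r_1+r_2$ and cost at most $2R$. The two inclusions followed by the orthogonal projection along $Z$ are morphisms. It remains to apply (a) at most $r_1+r_2$ times.
\end{proof}

From additive combinatorics we need one result. It is due to Ruzsa \cite{Ruzsa}; the form below is \cite[Theorem~1.1]{Sanders} for a group without torsion.

\begin{lemma}\label{lem:Ruzsa}
For every $D\geq1$ there are $r_0=r_0(D)$ and $c=c(D)>0$ with the following property. If $F\subset\Z^d$ is finite, non-empty and $\#(F+F)\leq D\,\#F$, then $F+F-F-F$ contains a set of the form $\{\sum_{j\leq r_0}n_j\xi_j\colon n_j\in\Z,\ |n_j|\leq a_j\}$ with at least $c\,\#F$ elements.
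\end{lemma}

In the following proposition the set $S(R)$ is not assumed to be bounded or of finite measure.

\begin{proposition}\label{prop:volume}
For all $k\geq0$ and $R>0$,
$$
|S(R)|\leq c(d,k)\,\sup_{\lambda\geq1}\lambda^{-(d+k+1)}W_k(\lambda R)\,.
$$
\end{proposition}

\begin{proof}
Put $n=d+k+1$ and $W_r^*(R)=\sup_{\lambda\geq1}\lambda^{-n}W_r(\lambda R)$. Then $W_r^*(\lambda R)\leq\lambda^nW_r^*(R)$ for $\lambda\geq1$.

{\it Step 1.} We show that $|S(R)|\leq cW_{r_0}^*(R)$, where $r_0=r_0(2^n)$. Let $\Omega$ be a non-empty compact subset of $S(R)$, and choose $\varepsilon>0$ with $\varepsilon\sqrt dB\subset S(R)$. Let $F$ consist of those $x\in\varepsilon\Z^d$ for which the cube $x+[-\varepsilon/2,\varepsilon/2]^d$ meets $\Omega$. Then $F\subset S(2R)$ and $|\Omega|\leq\varepsilon^d\#F$.

Let $F_m$ be the $m$-fold sumset of $F$. We have $\#F_m=O(m^d)$ as $m\to\infty$, and $n>d$, so $m^{-n}\#F_m$ attains its maximum at some $m\geq1$. For this $m$,
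$$
\#(F_m+F_m)\leq2^n\#F_m\,,\qquad\#F_m\geq m^n\#F\,.
$$
Let $Q\subset F_{2m}-F_{2m}\subset S(8mR)$ be the set given by Lemma~\ref{lem:Ruzsa} for $F_m$. Then $Q+\varepsilon\sqrt dB$ is a box of rank $r_0$ contained in $S(9mR)$, and its measure is at least $\varepsilon^d\#Q\geq cm^n|\Omega|$. By Lemma~\ref{lem:UW},
$$
|\Omega|\leq cm^{-n}U_{r_0}(9mR)\leq cW_{r_0}^*(R)\,.
$$
The constants depend only on $d$ and $k$, so we may take the supremum over $\Omega$.

{\it Step 2.} It remains to prove that $W_r^*\leq c(d,r)W_{r-1}^*$ for $r\geq k+1$. For this it suffices to show that $|\cP|\leq cW_{r-1}^*(R)$ for every $R>0$ and every $\cP$ of rank $r$ and cost at most $R$. If $\cP$ is not proper, we use Lemma~\ref{lem:reduce}(a). If $\cP$ is proper and a vector of its reduced basis is longer than $1$, we use \eqref{eq:delete}. In the remaining case let $\lambda=\sigma(\cP)/2\geq1$. Then $\sigma(\lambda\cP)=2$, so both \eqref{eq:vol} and Lemma~\ref{lem:reduce}(a) apply to $\lambda\cP$. They give
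$$
c\lambda^{d+r}|\cP|\leq|\lambda\cP|\leq W_{r-1}(2\lambda R)\leq(2\lambda)^nW_{r-1}^*(R)\,.
$$
Since $d+r\geq n$, the claim follows.
\end{proof}

Proposition~\ref{prop:volume} is void if $W_k$ grows faster than $R^{d+k+1}$. The next result allows any polynomial growth, provided that it is regular. The idea is that a progression of rank $k+1$ which is much larger than $W_k$ would persist on all further scales, keeping one fixed frequency outside its continuous part. This is impossible, since that frequency eventually lies in a ball contained in $S(R)$.

\begin{proposition}\label{prop:doubling}
Let $R_0\geq0$ and $D\geq1$. If $W_k(2R)\leq DW_k(R)<\infty$ for all $R>R_0$, then
$$
|S(R)|\leq c(d,k,D)\,W_k(R)\,,\qquad R>R_0\,.
$$
\end{proposition}

\begin{proof}
The main task is to show that
\begin{equation}\label{eq:next-rank}
W_{k+1}(R)\leq c(d,k,D)\,W_k(R)\,,\qquad R>R_0\,.
\end{equation}
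Let $c_1\geq1$ be the constant in \eqref{eq:delete} for $r=k+1$. By \eqref{eq:vol} there is $c_2=c_2(d,k)$ such that $|\frac13\cP|\geq c_2|\cP|$ for all proper $\cP$ of rank at most $k$. We fix an integer $m\geq0$ and numbers $\lambda,\Theta$ such that
$$
\lambda=2^m\geq6c_1D^{2k+2}/c_2\,,\qquad\Theta=2c_1D^{2k+2+m}\,.
$$
For $R>R_0$ we write $R'=4^{k+1}\lambda R$. By the assumption,
\begin{equation}\label{eq:Rprime}
W_k(R')\leq D^{2k+2}W_k(\lambda R)<\Theta W_k(R)\,.
\end{equation}
We say that $\cQ=(G,\tau)$ is \emph{large at level} $R>R_0$ if it is proper, has rank at most $k+1$ and cost at most $R$, and $|\cQ|\geq\Theta W_k(R)$. We say that $\cQ$ \emph{carries} $\xi\in\Rd$ if $\xi=\tau g$ for some $g\in G\setminus E$ with $|g|\leq c_1/\Theta$.

{\it Step 1.} A large progression has rank exactly $k+1$, because $\Theta>1$. By \eqref{eq:delete} its reduced basis satisfies $\Theta\leq c_1(1\vee|u_j|^{-1})$. Hence
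$$
|u_j|\leq c_1/\Theta<1\,,\qquad j=1,\ldots,k+1\,.
$$
In particular, it carries $\tau u_1$.

{\it Step 2.} Let $\cQ=(G,\tau)$ be large at level $R$, and let $\cP=(G_1,\tau_1)$ have rank at most $k$ and cost at most $\lambda R$. By Lemma~\ref{lem:reduce}(b) there are morphisms $\Phi$ from $\lambda\cQ$ and $\Phi_1$ from $\cP$ to a proper progression $(G_2,\tau_2)$ of cost at most $R'$. With respect to the norm of $\cQ$ we have $\|\Phi\|\leq1/\lambda$. By \eqref{eq:Rprime} the subprogression $\Phi G$ has volume at least $|\cQ|>W_k(R')$. Its rank is therefore $k+1$, which means that $\Phi$ is injective. In particular, $\Phi(G\setminus E)\subset G_2\setminus E_2$.

{\it Step 3.} We claim that if $\xi$ is carried by a progression $\cQ$ large at level $R$, then it is also carried by a progression large at level $R'$. Let $\xi=\tau g$ as in the definition. We apply Step~2 with $\cP$ such that $|\cP|\geq W_k(\lambda R)/2$. The space $X=\lin\Phi_1G_1$ contains $E_2$ and has dimension at most $d+k$. If $\Phi g\notin X$, we put $w=\Phi g$. Otherwise we let $w$ be one of the vectors $\Phi u_j$ that is not in $X$; there is one because $\Phi$ is injective. In both cases
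$$
w\in G_2\setminus X\,,\qquad|w|\leq c_1/(\lambda\Theta)\,,\qquad\Phi g\in X+\R w\,.
$$
Let $\cP'$ and $\cQ'$ be the subprogressions given by $G_2\cap X$ and $G_2\cap(X+\R w)$. They are proper, their ranks are at most $k$ and $k+1$, and $|\cP'|\geq|\cP|$. Moreover, $\cQ'$ has cost at most $R'$ and carries $\xi=\tau_2\Phi g$. The sets
$$
nw+\{x\in G_2\cap X\colon|x|\leq1/3\}\,,\qquad n\in\Z\,,\ |nw|\leq1/3\,,
$$
are disjoint, and there are at least $1/(3|w|)$ of them. They lie in the open unit ball of $\cQ'$, where $\tau_2$ is injective. Hence, by the choice of $\lambda$ and by \eqref{eq:Rprime},
$$
|\cQ'|\geq\frac{|\frac13\cP'|}{3|w|}\geq\frac{c_2\lambda\Theta}{6c_1}\,W_k(\lambda R)\geq\Theta W_k(R')\,.
$$
Thus $\cQ'$ is large at level $R'$.

{\it Step 4.} Suppose that a large progression exists. By Steps 1 and 3, one fixed $\xi$ is carried by progressions that are large at arbitrarily high levels. Let $\cP$ be the progression of rank $0$ with $G_1=\Rd$ and $\tau_1x=(1+|\xi|)x$. Its cost is finite by subadditivity. Choose a level $R$ exceeding this cost and $\cQ$ large at level $R$ that carries $\xi=\tau g$. We apply Step~2 and consider
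$$
\Phi g-\Phi_1\big(\xi/(1+|\xi|)\big)\in G_2\cap\ker\tau_2\,.
$$
Its length is less than $2$. It is non-zero, since the second term is in $E_2$ and the first is not. This contradicts the properness of $(G_2,\tau_2)$.

Consequently, a progression of rank $k+1$ and cost at most $R$, where $R>R_0$, has volume less than $\Theta W_k(R)$ if it is proper. If it is not proper, its volume is at most $W_k(2R)\leq DW_k(R)$. This proves \eqref{eq:next-rank}.

{\it Step 5.} By \eqref{eq:next-rank} and $W_k\leq W_{k+1}$, the function $W_{k+1}$ satisfies the assumption of the proposition with another constant. By induction, $W_r\leq c(d,r,D)W_k$ on $(R_0,\infty)$ for each $r\geq k$. We take the smallest $r\geq k$ with $2^{d+r+1}\geq D$. Then $W_k(\mu R)\leq D\mu^{d+r+1}W_k(R)$ for $\mu\geq1$ and $R>R_0$, and Proposition~\ref{prop:volume} with $r$ in place of $k$ completes the proof.
\end{proof}

\section{General L\'evy processes}\label{sec:general}

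\subsection{Bounds without assumptions}

\begin{theorem}\label{thm:general}
Let $k\geq0$. There is $c=c(d,k)$ such that for every L\'evy process in $\Rd$ and all $t>0$,
$$
\frac{c^{-1}}{v_k(t)}\leq M(t)\leq I(t)\leq c\,\sup_{0<s\leq t}\left(\frac st\right)^{(d+k+1)/2}\frac1{v_k(s)}\,.
$$
In particular, $Y_t$ has a bounded continuous density whenever the supremum is finite.
\end{theorem}

\begin{proof}
The first two inequalities are Corollary~\ref{cor:lower} and \eqref{eq:MI}. With $n=d+k+1$ the supremum equals $\Sigma=\sup_{\lambda\geq1}\lambda^{-n}V_k(\lambda/\sqrt t)$. Proposition~\ref{prop:volume} and Lemma~\ref{lem:UW} give $|S(\sqrt{u/t})|\leq c(1\vee u)^{n/2}\Sigma$ for all $u>0$. We insert this into \eqref{eq:MI}.
\end{proof}

The following consequence is immediate, and it contains \eqref{eq:power}.

\begin{corollary}\label{cor:rate}
Let $T\in(0,\infty]$ and let $\phi\colon(0,T)\to(0,\infty)$ satisfy $\phi(s)\leq c_\phi(t/s)^\beta\phi(t)$ for $0<s\leq t<T$. If $k\geq0$ and $k\geq2\beta-d-1$, then
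$$
\sup_{t<T}\frac{M(t)}{\phi(t)}\,,\qquad\sup_{t<T}\frac{I(t)}{\phi(t)}\,,\qquad\sup_{t<T}\frac1{v_k(t)\phi(t)}
$$
are all infinite, or all finite and comparable with constants depending only on $d$, $k$ and $c_\phi$.
\end{corollary}

\subsection{Equivalent conditions - small time}

The three conditions below correspond to (C1)--(C3) of \cite{GS}. Here no relation between $k$ and the rate of growth is required.

\begin{theorem}\label{thm:equiv}
Let $Y$ be a L\'evy process in $\Rd$, $k\geq0$ and $T\in(0,\infty]$. The following are equivalent.
\begin{enumerate}
\item[\rm(E1)] There is $c_1$ such that $M(t)\leq c_1/v_k(t)<\infty$ for all $t<T$.
\item[\rm(E2)] There is $c_2$ such that $I(t)\leq c_2/v_k(t)<\infty$ for all $t<T$.
\item[\rm(E3)] There is $c_3$ such that $0<v_k(t)\leq c_3\,v_k(t/2)$ for all $t<T$.
\end{enumerate}
Each constant can be chosen to depend only on $d$, $k$ and any one of the others. Under these conditions $M(t)\approx1/v_k(t)$ for $t<T$.
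\end{theorem}

\begin{proof}
(E2)$\implies$(E1) follows from \eqref{eq:MI}. Corollary~\ref{cor:lower} gives (E1)$\implies$(E3) when $\varepsilon=1/2$, and the last assertion when $\varepsilon=1$.

(E3)$\implies$(E2). The function $V_k$ is finite and $V_k(2R)\leq c_3^2V_k(R)$ for $R>T^{-1/2}$. Let $c_0\geq1$ be the constant in $V_k\simeq W_k$ and let $R_0=c_0T^{-1/2}$. Then $W_k\approx V_k$ on $(R_0,\infty)$, so Proposition~\ref{prop:doubling} applies and gives $|S(R)|\leq cV_k(R)$ for $R>R_0$. Hence for $t<T$ and $u>0$,
$$
\big|S\big(\sqrt{u/t}\,\big)\big|\leq cV_k\big(c_0\sqrt{(1\vee u)/t}\,\big)\leq c\,(1\vee u)^{\log_2c_3}/v_k(t)\,,
$$
where $c=c(d,k,c_3)$. Now (E2) follows from \eqref{eq:MI}.
\end{proof}

The conditions (E1)--(E3) imply $M(t/2)\leq cM(t)<\infty$ for $t<T$. Conversely, every process with this doubling property is covered by the theorem.

\begin{corollary}\label{cor:doubling}
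Assume that $M(s)\leq c_M(t/s)^\beta M(t)<\infty$ for $0<s\leq t<T$. If $k\geq0$ and $k>2\beta-d-1$, then {\rm(E1)--(E3)} hold with $\delta T$ in place of $T$, where $\delta=\delta(d,k,\beta,c_M)>0$.
\end{corollary}

\begin{proof}
Let $\gamma=(d+k+1)/2>\beta$ and $t<T$. For $s\leq\delta t$ we have $(s/t)^\gamma/v_k(s)\leq c\,\delta^{\gamma-\beta}M(t)$ by Corollary~\ref{cor:lower}. If $\delta\in(0,1)$ is small enough, Theorem~\ref{thm:general} therefore gives $M(t)\leq M(t)/2+c/v_k(\delta t)$. Thus $M(\delta t)\leq c_M\delta^{-\beta}M(t)\leq c/v_k(\delta t)$, and the last quantity is finite by Corollary~\ref{cor:lower}.
\end{proof}

For $k=0$ there is also a pointwise criterion, which corresponds to (C4) of \cite{GS}. Let
$$
H(\xi)=\ip{\xi}{A\xi}+\int_{\Rd}\big(1\wedge\ip{\xi}{z}^2\big)N(dz)\,,\qquad K(\xi)=\ip{\xi}{A\xi}+\int_{|\ip{\xi}{z}|<1}\ip{\xi}{z}^2N(dz)\,.
$$
For $q(z)=|Lz|^2$ we have $|\{q\leq1\}|=|B|^2/|L^TB|$ and
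\begin{equation}\label{eq:Hh}
\sup_{\xi\in L^TB}H(\xi)\leq h[q]\leq\sum_{i=1}^dH(L^Te_i)\,.
\end{equation}
In particular,
\begin{equation}\label{eq:v0H}
1/v_0(t)\leq|B|^{-2}\,|\{H\leq1/t\}|\,,\qquad t>0\,.
\end{equation}

\begin{proposition}\label{prop:zero}
The conditions of Theorem~\ref{thm:equiv} hold with $k=0$ and some $T$ if and only if
\begin{enumerate}
\item[\rm(E4)] There are $T_4\in(0,\infty]$ and $c_4\geq1$ such that $0<H(\xi)\leq c_4K(\xi)$ for all $|\xi|>1/T_4$.
\end{enumerate}
In that case $M(t)\approx|\{H\leq1/t\}|$ for $t<T$. We can take $T=\infty$ if and only if we can take $T_4=\infty$.
\end{proposition}

\begin{proof}
(E4)$\implies$(E3). By Fubini's theorem $H(\lambda\xi)-H(\xi)=\int_1^\lambda2K(s\xi)s^{-1}ds$. Hence $H(\lambda\xi)\geq\lambda^{2/c_4}H(\xi)$ for $\lambda\geq1$ and $|\xi|>1/T_4$. Since $H$ is continuous and positive on large spheres, its sublevel sets are bounded, and $v_0>0$ by \eqref{eq:v0H}. Let $H_0=\sup_{|\xi|\leq1/T_4}H(\xi)$, $T=1/(dH_0)$ and $\lambda=(2d)^{c_4/2}$. If $t<T$ and $q(z)=|Lz|^2$ satisfies $h[q]\leq2/t$, then
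$$
H(L^Te_i/\lambda)\leq H_0\vee\big(2\lambda^{-2/c_4}/t\big)\leq1/(dt)\,.
$$
By \eqref{eq:Hh} we get $h[\lambda^{-2}q]\leq1/t$. Thus $v_0(t)\leq\lambda^dv_0(t/2)$.

(E3)$\implies$(E4). Let $t<T$ and choose $q(z)=|Lz|^2$ with $h[q]\leq1/t$ and $|\{q\leq1\}|\leq2v_0(t)$. If $\xi=L^T\eta$ and $H(\xi)\leq2/t$, then $q'(z)=q(z)+\ip{\xi}{z}^2$ is a gauge of rank $0$ with $h[q']\leq3/t$. Therefore
$$
c_3^{-2}v_0(t)\leq v_0(t/4)\leq|\{q'\leq1\}|=(1+|\eta|^2)^{-1/2}\,|\{q\leq1\}|\,,
$$
which gives $|\eta|\leq\lambda:=2c_3^2$. In view of \eqref{eq:Hh},
\begin{equation}\label{eq:incl}
\{H\leq2/t\}\subset\lambda L^TB\subset\lambda\{H\leq1/t\}\,.
\end{equation}
It follows that $|\{H\leq1/t\}|\approx|L^TB|\approx1/v_0(t)\approx M(t)$. Further, $H(\xi)>1/t$ implies $H(\lambda\xi)>2/t$. Since $t<T$ is arbitrary, for $H(\xi)>1/T$ we obtain
$$
2H(\xi)\leq H(\lambda\xi)\leq\lambda^2K(\xi)+H(\xi)\,.
$$
The set $\{H\leq1/T\}$ is bounded by \eqref{eq:incl}. For $T=\infty$ it is also a cone, so it equals $\{0\}$. This gives (E4) with $c_4=\lambda^2$.
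\end{proof}

\begin{remark}\label{rem:GS}
For $q(z)=|z|^2/r^2$ we have $h[q]\leq d\,h(r)$. If \eqref{eq:GS} holds for small $t$, then by Corollary~\ref{cor:lower},
$$
v_0(t/d)\leq|B|\,[h^{-1}(1/t)]^d\leq c/M(t)\leq c\,v_0(t/(2d))\,.
$$
So \eqref{eq:GS} holds for small $t$ exactly when (E3) holds with $k=0$ and, in addition, $v_0(t)\approx[h^{-1}(1/t)]^d$ for small $t$.
\end{remark}

\subsection{Equivalent conditions - large time}

As in \cite[Theorem~3.10]{GS}, for large time the scaling must be accompanied by the integrability of the characteristic function.

\begin{theorem}\label{thm:large}
Let $Y$ be a L\'evy process in $\Rd$ and $k\geq0$. The following are equivalent.
\begin{enumerate}
\item[\rm(F1)] There are $T_1,c_1>0$ such that $M(t)\leq c_1/v_k(t)<\infty$ for all $t>T_1$.
\item[\rm(F2)] There are $T_2,c_2>0$ such that $I(t)\leq c_2/v_k(t)<\infty$ for all $t>T_2$.
\item[\rm(F3)] There are $T_3,c_3>0$ such that $v_k(t)\leq c_3\,v_k(t/2)$ for all $t>T_3$, and $I(t_0)<\infty$ for some $t_0>0$.
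\end{enumerate}
\end{theorem}

\begin{proof}
The implications (F2)$\implies$(F1)$\implies$(F3) follow from \eqref{eq:MI} and Corollary~\ref{cor:lower}. Assume (F3). The constants below may depend on the process. Since $Y_{t_0}$ has a density, $\rho(\xi)\to\infty$ as $|\xi|\to\infty$. By subadditivity $\rho$ then vanishes only at the origin, so $\varepsilon:=\inf_{|\xi|\geq1}\rho(\xi)>0$. Using subadditivity again we get $\rho(\xi)\geq\varepsilon|\xi|/2$ for $|\xi|\leq1$.

We mark with a tilde the objects related to the exponent $\Psi(\xi)+|\xi|^2$. By the above,
$$
\widetilde S(R)\subset S(R)\subset\widetilde S(cR)\,,\qquad R<\varepsilon\,.
$$
Together with (F3) and Lemma~\ref{lem:dual} this shows that $\widetilde U_k\approx U_k\approx V_k$ near zero, and that these functions are finite and doubling there. Since $|\xi|\leq\widetilde\rho(\xi)\leq c(1+|\xi|)$, we also have $\widetilde U_k(R)\approx R^d$ away from zero. Thus $\widetilde U_k$ is finite and doubling on $(0,\infty)$, and by Lemma~\ref{lem:UW} so is $\widetilde W_k\approx\widetilde U_k$. Proposition~\ref{prop:doubling} yields $|S(R)|\leq|\widetilde S(cR)|\leq cV_k(R)$ for $R\leq R_1$, with some small $R_1>0$. We split the integral defining $I(t)$ at $\rho=R_1$. For large $t$,
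$$
I(t)\leq c\int_0^\infty e^{-u}\,V_k\big(R_1\wedge\sqrt{u/t}\,\big)\,du+e^{-(t-t_0)R_1^2}I(t_0)\,.
$$
The first term is at most $c/v_k(t)$ by (F3). So is the second, because (F3) forces $v_k$ to grow at most polynomially.
\end{proof}

\section{Examples and applications}\label{sec:ex}

We begin with the anisotropic example from the introduction.

\begin{example}
Let the coordinates of $Y$ be independent non-degenerate stable processes, not necessarily symmetric, with indices $\alpha_i\in(0,2]$. Then
$$
H(\xi)=\sum_{i=1}^dc_i|\ip{\xi}{e_i}|^{\alpha_i}\,,\qquad K(\xi)=\sum_{i=1}^d\frac{\alpha_i}2\,c_i|\ip{\xi}{e_i}|^{\alpha_i}\,.
$$
So (E4) holds with $T_4=\infty$, and $M(t)\approx1/v_0(t)\approx t^{-\sum1/\alpha_i}$ for all $t>0$.
\end{example}

The usual sufficient conditions for a power bound of $M$ are lower bounds for the truncated second moment $K$, see \cite{Orey} and \cite{Picard}. In the following range it is enough to bound the larger function $H$.

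\begin{corollary}\label{cor:H}
Let $\alpha_1,\ldots,\alpha_d\in(0,2]$ and $\beta=\sum1/\alpha_i\leq(d+1)/2$. If $H(\xi)\geq c\sum|\ip{\xi}{e_i}|^{\alpha_i}$ for large $|\xi|$, then $M(t)\leq Ct^{-\beta}$ for $t<1$. If $d=1$ and $\alpha\in[1,2]$, then $M(t)\leq Ct^{-1/\alpha}$ for some $C$ and all $t<1$ if and only if $\liminf_{r\to0^+}r^\alpha h(r)>0$.
\end{corollary}

\begin{proof}
The first statement follows from \eqref{eq:v0H} and Corollary~\ref{cor:rate} with $k=0$. For $d=1$ we have $H(1/r)=h(r)$, which gives the sufficiency. Conversely, Corollary~\ref{cor:lower} yields $v_0(t)\geq ct^{1/\alpha}$ for $t<1$. This means that $h(r)>1/t$ whenever $2r<ct^{1/\alpha}$.
\end{proof}

The two remaining examples come from one construction. Take $\ell_0>0$, integers $m_j\geq2$ and numbers $w_j\geq1$, where $j\geq1$. Put $\ell_j=m_j\ell_{j-1}$ and $s_j=m_jw_j$, and assume that
\begin{equation}\label{eq:param}
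2w_{j+1}\leq s_j\leq s_{j+1}/2\,,\qquad j\geq1\,.
\end{equation}
Then each term of the sequence $s_j/\ell_j=w_j/\ell_{j-1}$ is at most half of the preceding one. Hence $N=\sum_js_j^2(\delta_{2\pi e_1/\ell_j}+\delta_{-2\pi e_1/\ell_j})$ is a L\'evy measure. We consider the symmetric process with the exponent
\begin{equation}\label{eq:digits}
\Psi(\xi)=\sum_{j=1}^\infty s_j^2\,\big|1-e^{2\pi ix/\ell_j}\big|^2+|\xi'|^2\,,\qquad\xi=(x,\xi')\in\R\times\R^{d-1}\,.
\end{equation}

\begin{lemma}\label{lem:digits}
Let $J\geq1$ and $s_J\leq R<s_{J+1}$.

{\rm (a)} We have $\rho(\ell_{j-1}e_1)\leq8w_j$ for $j\geq1$, and $\rho(xe_1)\leq8R$ for $|x|\leq R\ell_J/w_{J+1}$.

{\rm (b)} There is a map $\nu=(n_j)_{j\geq J+2}$ from $S(R)$ to integer sequences such that $\sum w_j^2n_j^2\leq R^2/4$ and
$$
|F|\leq c(d)\,R^d\,\frac{\ell_J}{w_{J+1}}\,\#\nu(F)\qquad\mbox{for all Borel sets }F\subset S(R)\,.
$$
If $P\subset S(R)$ is a box of rank $k$, then $\nu(P)$ lies in a linear space of dimension at most $k$.
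\end{lemma}

\begin{proof}
(a) Summing geometric series, we get
\begin{align*}
\Psi(\ell_{j-1}e_1)&\leq4\pi^2\ell_{j-1}^2\sum_{i\geq j}(s_i/\ell_i)^2\leq53\,w_j^2\,,\\
\Psi(xe_1)&\leq4\sum_{i\leq J}s_i^2+4\pi^2x^2\sum_{i>J}(s_i/\ell_i)^2\leq6s_J^2+53\,(xw_{J+1}/\ell_J)^2\,.
\end{align*}

(b) Let $r_j(\xi)\in(-\ell_j/2,\ell_j/2]$ be congruent to $x$ modulo $\ell_j$, and let $n_j=(r_j-r_{j-1})/\ell_{j-1}\in\Z$. Since $|1-e^{2\pi iy}|\geq4|y|$ for $|y|\leq1/2$,
\begin{equation}\label{eq:res}
\sum_{j\geq1}(s_jr_j/\ell_j)^2\leq R^2/16\qquad\mbox{on }S(R)\,.
\end{equation}
By \eqref{eq:param}, $w_j|n_j|\leq s_j|r_j|/\ell_j+s_{j-1}|r_{j-1}|/\ell_{j-1}$, which gives the first bound. Next, $r_j=x$ for large $j$, so $x=r_{J+1}+\sum_{j\geq J+2}n_j\ell_{j-1}$. Here $|r_{J+1}|\leq R\ell_J/(4w_{J+1})$ by \eqref{eq:res}. Together with $|\xi'|\leq R$ this gives the bound for $|F|$.

For $j\geq J+1$, \eqref{eq:res} shows that $|r_j|<\ell_j/4$ on $S(R)$. Thus $r_j$ is continuous on $S(R)$, and $r_j(\xi+\eta)=r_j(\xi)+r_j(\eta)$ for $\xi,\eta\in S(R)$. By continuity $\nu$ vanishes on the ellipsoid $L^TB\subset P$. Every point of $P$ is reached from that ellipsoid, within $P$, by steps $\pm\xi_i$ with $a_i\geq1$. Hence $\nu(P)$ lies in the span of the corresponding $\nu(\xi_i)$.
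\end{proof}

\begin{example}\label{ex:singular}
Let $\omega\colon(0,1)\to(0,1]$ satisfy $\omega(0^+)=0$. There is a symmetric L\'evy process in $\Rd$ such that $Y_t$ has no density for any $t>0$, while for every $k\geq0$ there is $c_k>0$ with
\begin{equation}\label{eq:omega}
v_k(t)\geq c_k\,\omega(t)\,t^{(d+k+1)/2}\,,\qquad t<1\,.
\end{equation}

Indeed, take \eqref{eq:digits} with $\ell_0=1$ and $w_j=1$. We choose the $m_j=s_j$ inductively, so large that \eqref{eq:param} holds and $\omega(t)\leq1/\ell_{j-1}$ for all $t\leq1/m_j$. By Lemma~\ref{lem:digits}(a), $\Psi(\ell_je_1)\leq64$ for all $j$, and the Riemann--Lebesgue lemma excludes a density.

Let $m_J\leq R<m_{J+1}$ and let $P\subset S(R)$ be a box of rank $k$. The set $\nu(P)$ is $1$-separated and lies in a Euclidean ball of radius $R/2$ and dimension at most $k$. Hence $\#\nu(P)\leq(1+R)^k$ and
$$
U_k(R)\leq cR^{d+k}\ell_J\leq cR^{d+k+1}\ell_{J-1}\,.
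$$
We use this with $R=c/\sqrt t$, where $c$ comes from Lemma~\ref{lem:dual}. For small $t$ we have $m_J\leq R\leq1/t$, so $\ell_{J-1}\leq1/\omega(t)$. This proves \eqref{eq:omega} for small $t$, and for the other $t<1$ it follows from the monotonicity of $v_k$.

The choice $\omega(t)=1/\log(e/t)$ shows that the exponent in Theorem~\ref{thm:general} cannot be increased for any $d$ and $k$, and that \eqref{eq:power} fails whenever $0\leq k<2\beta-d-1$. In particular, the last statement of Corollary~\ref{cor:H} is false for every $\alpha<1$. The polynomial restriction on $\phi$ in Corollary~\ref{cor:rate} cannot be dropped either. If $\phi$ grows at zero faster than every power of $1/t$, then this process satisfies $1/v_k\leq\phi$ near zero for each $k$.
\end{example}

\begin{example}\label{ex:strict}
For every $k\geq0$ there is a symmetric L\'evy process in $\Rd$ with $M(t)\approx t^{-(d+k+1)/2}$, $t<1$, which satisfies (E1) for small time with rank $k+1$, but not with rank $k$. So the inequality $k>2\beta-d-1$ in Corollary~\ref{cor:doubling} has to be strict. For $d=1$ and $k=0$ the maximum of the density behaves as for the Cauchy process, and yet \eqref{eq:GS} fails.

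Take \eqref{eq:digits} with $w_j=2^{j^2}$ and $\ell_j=w_{j+1}\cdots w_{j+k+2}$. Then $s_j=w_{j+k+2}$ and \eqref{eq:param} holds. Let $s_J\leq R<s_{J+1}$ and $\Gamma=\{J+2,\ldots,J+k+2\}$, so that $\#\Gamma=k+1$ and $\ell_J/w_{J+1}=\prod_{j\in\Gamma}w_j$. By Lemma~\ref{lem:digits}(b), $n_j=0$ for $j>J+k+2$, and for $j\in\Gamma$ the integer $n_j$ takes at most $2R/w_j$ values. On a box of rank $k$ one of these $k+1$ integers is determined by the others. Since $w_j\leq s_J$ for $j\in\Gamma$, we obtain
\begin{equation}\label{eq:strict}
|S(R)|\leq cR^{d+k+1}\,,\qquad U_k(R)\leq c\,s_JR^{d+k}\,.
\end{equation}
On the other hand, by Lemma~\ref{lem:digits}(a) the set $S((8k+17)R)$ contains all $(x,\xi')$ with $|\xi'|\leq R$ and
$$
x=y+\sum_{j\in\Gamma}n_j\ell_{j-1}\,,\qquad0\leq y<R\ell_J/w_{J+1}\,,\quad n_j\in\Z\cap[0,R/w_j)\,.
$$
This representation is unique, because $y<\ell_{J+1}$ and $n_j<m_j$. So these points form a set of measure at least $cR^{d+k+1}$. Thus $|S(R)|\approx R^{d+k+1}$ for large $R$, and \eqref{eq:MI} gives the stated behaviour of $M$. By Corollary~\ref{cor:doubling}, (E1) holds with rank $k+1$. If it held with rank $k$, Lemma~\ref{lem:dual} would give $U_k(R)\geq cR^{d+k+1}$ for large $R$. This contradicts \eqref{eq:strict} at $R=s_{J+1}/2$, since $s_J/s_{J+1}\to0$.
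\end{example}

\end{document}
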